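\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{{\mathfrak{h}}}

\title{A short proof of the Macdonald-Mehta-Opdam identity by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note contains a short proof, valid for all finite Coxeter groups at once,
of the Macdonald-Mehta-Opdam identity and of the accompanying formula for the
norm $b(k)$ of the discriminant. The identity goes back to a conjecture of
Macdonald \cite{M}, settled by Opdam \cite{O1,O2} with the help of a computer
calculation by Garvan. The simplest general proof known to us, and the work
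closest to ours, is that of Etingof \cite{E} (see also \cite{EM}, Section 4).
By moving the contour of integration into the complex domain, he finds the
roots of the polynomial $b$ up to integer shifts. He then eliminates the shifts
by a second order computation, which reduces to the case of rank $2$.

Our observation is that for $k<0$ the integral over the shifted contour,
suitably normalized, is equal to the integral of a positive function. So it
does not vanish there, and this gives the roots of $b$ exactly. As a result, we
need no singular vectors, no asymptotic analysis of the integral, and no
reduction to rank $2$.

\section{Preliminaries}

\subsection{Coxeter groups}

Throughout, $W$ is a finite Coxeter group of rank $r\ge 1$, acting on its
Euclidean reflection representation $\h_\R$. The inner product $(\,,)$ is
extended bilinearly to $\h=\h_\R\otimes\C$. Fix an open chamber $D$. Let $S$ be
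the set of roots that are positive on $D$, normalized by $(\alpha,\alpha)=2$,
and let $s_\alpha$ be the reflection attached to $\alpha\in S$. Put
$$
N=|S|,\qquad \Delta(x)=\prod_{\alpha\in S}(\alpha,x).
$$
We write $l(w)$ for the length of $w\in W$, and $d_1,\dots,d_r$ for the degrees
of the basic invariants of $W$. We will use three textbook facts.

\begin{itemize}
\item[(a)] The group $W$ permutes the chambers simply transitively. If
$x\in wD$, then $(\alpha,x)<0$ for exactly $l(w)$ roots $\alpha\in S$
(\cite{Hu}, 1.6--1.8, 1.12).

\item[(b)] The polynomial $\Delta$ is antisymmetric, that is,
$\Delta(wx)=\det(w)\Delta(x)$, and it divides every antisymmetric polynomial
(\cite{Hu}, 3.13).

\item[(c)] $\sum_{w\in W}q^{l(w)}=\prod_{j=1}^r(1+q+\dots+q^{d_j-1})$
(\cite{Hu}, 3.15). In particular, $|W|=\prod_j d_j$ and $N=\sum_j(d_j-1)$.
\end{itemize}

\subsection{Cherednik algebras}

The rational Cherednik algebra of $W$ with parameter $k\in\C$ enters only
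through its polynomial representation $\C[\h]$. For $a\in\h$, the generator
$x_a$ acts there as multiplication by $(a,x)$, and the generator $y_a$ acts as
the Dunkl operator \cite{Du1}
$$
(y_af)(x)=\partial_af(x)+k\sum_{\alpha\in S}(\alpha,a)\,
\frac{f(x)-f(s_\alpha x)}{(\alpha,x)}.
$$
The {\em contravariant form} $\beta_k$ is the symmetric bilinear form on
$\C[\h]$ defined by
$$
\beta_k(1,1)=1,\qquad \beta_k(y_af,g)=\beta_k(f,x_ag)
$$
(see \cite{Du2}). Set $b(k)=\beta_k(\Delta,\Delta)$.

List the elements of $S$ as $\alpha_1,\dots,\alpha_N$. Each $y_a$ lowers the
degree by one, so $y_{\alpha_1}\cdots y_{\alpha_N}\Delta$ is a constant. Moving
the factors of $\Delta=x_{\alpha_N}\cdots x_{\alpha_1}1$ across $\beta_k$, we
get
\begin{equation}\label{bdef}
b(k)=y_{\alpha_1}\cdots y_{\alpha_N}\Delta .
\end{equation}
In particular, $b$ is a polynomial in $k$, and $\deg b\le N$.

\section{The main theorem}

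Let $d\nu=(2\pi)^{-r/2}e^{-(x,x)/2}dx$ be the standard Gaussian measure on
$\h_\R$.

\begin{theorem}\label{main}
(i) If ${\rm Re}(k)\ge 0$, then
$$
\int_{\h_\R}|\Delta(x)|^{2k}d\nu(x)=
\prod_{j=1}^r\frac{\Gamma(1+kd_j)}{\Gamma(1+k)}.
$$

(ii) For every $k\in\C$,
$$
b(k)=|W|\prod_{j=1}^r\prod_{m=1}^{d_j-1}(kd_j+m).
$$
\end{theorem}

The theorem is due to Opdam. He treated Weyl groups in \cite{O1} and the
remaining groups in \cite{O2}, where Garvan's calculation is used for $H_3$ and
$H_4$. Etingof \cite{E} removed the need for the classification and for the
computer.

Several of our steps come from earlier work, although we prove all of them
below. The recurrence of Proposition \ref{rec} follows from a theorem of Dunkl
(\cite{Du2}, Theorem 3.10), and is Proposition 4.2 of \cite{E}. The shifted
contour and Proposition \ref{limit} are taken, with a different normalization,
from Proposition 4.8 of \cite{E}; Etingof credits Cherednik with leading him to
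this idea. The last step combines the Bohr-Mollerup convexity argument with the
value of the first derivative at $k=0$, as in Corollary 4.6 and Proposition
4.10 of \cite{E}. It is also classical that a product of negative powers of
linear forms is the Laplace transform of a positive measure.

What we believe to be new is the use of this last fact to obtain the positivity
in Proposition \ref{pos}, and from it Corollary \ref{roots}. These two
statements replace the following parts of \cite{E}:
\begin{itemize}
\item the proof, by singular vectors, that the roots of $b$ are negative
rational numbers (Proposition 4.1 there);
\item the computation of $\deg b$ by steepest descent (Proposition 4.7);
\item the determination of the roots modulo integers (Corollary 4.9);
\item the computation of the second derivative of the integral at $k=0$, which
requires the dihedral case of the theorem and an identity for the parabolic
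subgroups of rank $2$ (Proposition 4.12 and Lemma 4.13).
\end{itemize}

\section{Proof of the main theorem}

Write $F(k)$ and $F_*(k)$ for the left and right sides of (i), and $b_*(k)$ for
the right side of (ii). By (c) and the relation $\Gamma(t+1)=t\Gamma(t)$,
\begin{equation}\label{star}
\deg b_*=N,\qquad F_*(k+1)=b_*(k)F_*(k).
\end{equation}
For real $\sigma$ we have
$|\Delta(x)|^{2\sigma}\le\sum_{\alpha\in S}|(\alpha,x)|^{2N\sigma}$. Hence the
integral $F(k)$ converges and is holomorphic for ${\rm Re}(k)>-1/(2N)$.

\begin{proposition}\label{rec}
If $k\ge 0$, then $F(k+1)=b(k)F(k)$.
\end{proposition}

\begin{proof}
By analyticity we may assume that $k\ge 1$. Then the $W$-invariant measure
$d\mu=|\Delta|^{2k}d\nu$ has a $C^1$ density, and all the integrals below
converge absolutely. For polynomials $f,g$ and $a\in\h_\R$, integration by
parts gives
$$
\int (a,x)fg\,d\mu=\int\Big(\partial_a(fg)+
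2k\sum_{\alpha\in S}\frac{(\alpha,a)}{(\alpha,x)}fg\Big)d\mu .
$$
The integrand on the right equals
$$
(y_af)g+f(y_ag)+k\sum_{\alpha\in S}(\alpha,a)\,
\frac{f(s_\alpha x)g(x)+f(x)g(s_\alpha x)}{(\alpha,x)}.
$$
The term indexed by $\alpha$ is odd under $s_\alpha$, so it integrates to zero.
Thus
$$
\int (y_af)\,g\,d\mu=\int f\,(x_a-y_a)g\,d\mu .
$$
We integrate (\ref{bdef}) against $\mu$ and apply this rule $N$ times:
$$
b(k)F(k)=\int\Delta\cdot(x_{\alpha_N}-y_{\alpha_N})\cdots
(x_{\alpha_1}-y_{\alpha_1})1\,d\mu=\int\Delta\,(\Delta+p)\,d\mu,
$$
where $p$ is a polynomial of degree less than $N$. The integral
$\int\Delta p\,d\mu$ is unchanged if $p$ is replaced by its antisymmetrization
$|W|^{-1}\sum_w\det(w)p(wx)$, which is zero by (b). What remains is
$\int\Delta^2d\mu=F(k+1)$.
\end{proof}

For $\xi\in D$ and $k\in\C$, define
\begin{equation}\label{Edef}
E(k)=(2\pi)^{-r/2}\int_{\h_\R}e^{(z,z)/2}\prod_{\alpha\in S}(\alpha,z)^{2k}\,dx,
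\qquad z=\xi+ix .
\end{equation}
Here ${\rm Re}\,(\alpha,z)=(\alpha,\xi)>0$, and we take the principal branch of
each power. We have $|e^{(z,z)/2}|=e^{(\xi,\xi)/2}e^{-(x,x)/2}$, and the
product grows at most polynomially in $x$, locally uniformly in $k$. So $E$ is
an entire function.

\begin{proposition}\label{pos}
The function $E$ is independent of $\xi\in D$, and $E(k)>0$ for all $k<0$.
\end{proposition}

\begin{proof}
Let $\kappa>0$. For $t\in(0,\infty)^S$ put $v_t=\sum_{\alpha\in S}t_\alpha\alpha$.
Euler's formula
$$
\lambda^{-2\kappa}=\frac{1}{\Gamma(2\kappa)}\int_0^\infty
e^{-\tau\lambda}\tau^{2\kappa-1}d\tau,\qquad {\rm Re}(\lambda)>0,
$$
applied to each $\lambda=(\alpha,z)$, gives
$$
\prod_{\alpha\in S}(\alpha,z)^{-2\kappa}=\frac{1}{\Gamma(2\kappa)^N}
\int_{(0,\infty)^S}e^{-(v_t,z)}\prod_{\alpha\in S}t_\alpha^{2\kappa-1}\,dt .
$$
Substitute this into (\ref{Edef}). The modulus of the resulting integrand is a
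constant multiple of
$e^{-(x,x)/2}\prod_\alpha e^{-t_\alpha(\alpha,\xi)}t_\alpha^{2\kappa-1}$, which
is integrable in $(x,t)$. So we may integrate over $x$ first. For $v\in\h_\R$,
the formula for the Fourier transform of the Gaussian yields
$$
(2\pi)^{-r/2}\int_{\h_\R}e^{(z,z)/2-(v,z)}dx
=e^{(\xi,\xi)/2-(v,\xi)}\int_{\h_\R}e^{i(\xi-v,x)}d\nu(x)=e^{-(v,v)/2}.
$$
Therefore
\begin{equation}\label{positive}
E(-\kappa)=\frac{1}{\Gamma(2\kappa)^N}\int_{(0,\infty)^S}e^{-(v_t,v_t)/2}
\prod_{\alpha\in S}t_\alpha^{2\kappa-1}\,dt .
\end{equation}
The right side is positive and does not involve $\xi$. An entire function is
determined by its values on the negative real axis, so $E(k)$ is independent of
$\xi$ for every $k$.
\end{proof}

\begin{proposition}\label{limit}
If $k>0$, then $E(k)=\chi(k)F(k)$, where
$$
\chi(k)=\frac{e^{\pi ikN}}{|W|}\prod_{j=1}^r(1+q+\dots+q^{d_j-1}),
\qquad q=e^{-2\pi ik}.
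$$
\end{proposition}

\begin{proof}
Let $\xi$ tend to $0$ inside $D$. If $(\alpha,x)\neq0$, then $(\alpha,z)^{2k}$
tends to $e^{\pm\pi ik}|(\alpha,x)|^{2k}$, where the sign is that of
$(\alpha,x)$. So by (a), for $x\in wD$ the integrand in (\ref{Edef}) tends to
$$
e^{\pi ikN}q^{l(w)}\,e^{-(x,x)/2}|\Delta(x)|^{2k}.
$$
Since $k>0$, dominated convergence applies. The integral of $|\Delta|^{2k}d\nu$
over each chamber is $F(k)/|W|$. Summing over $w$ with the help of (c), we
obtain the claim.
\end{proof}

\begin{corollary}\label{roots}
There is a constant $c$ such that $b=c\,b_*$.
\end{corollary}

\begin{proof}
By Propositions \ref{rec} and \ref{limit},
\begin{equation}\label{key}
b(k)E(k)=\chi(k)F(k+1)
\end{equation}
for $k>0$. Both sides are holomorphic for ${\rm Re}(k)>-1$, so (\ref{key})
holds on this half-plane. The $j$-th factor of the product in $\chi$ vanishes
at $k=-m/d_j$ for $m=1,\dots,d_j-1$. Hence every root of $b_*$ is a zero of
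$\chi$ of at least the same multiplicity. These roots lie in the interval
$(-1,0)$, where $E$ does not vanish by Proposition \ref{pos}. So (\ref{key})
shows that $b_*$ divides $b$. As $\deg b\le N=\deg b_*$, the quotient is a
constant.
\end{proof}

To finish the proof, consider the smooth real function $u=\log(F/F_*)$ on
$[0,\infty)$.

\begin{proposition}\label{last}
The function $u$ is identically zero, and $c=1$.
\end{proposition}

\begin{proof}
By Proposition \ref{rec}, Corollary \ref{roots} and (\ref{star}), we have
$e^{u(k+1)-u(k)}=c$. So $u'$ has period $1$. The Cauchy-Schwarz inequality
gives $(F')^2\le FF''$, that is, $(\log F)''\ge0$. Thus for every integer
$n\ge0$,
$$
u''(k)=u''(k+n)\ge-(\log F_*)''(k+n).
$$
The right side tends to $0$ as $n\to\infty$, because
$(\log\Gamma)''(t)=\sum_{m\ge0}(t+m)^{-2}$. So $u'$ is nondecreasing as well
as periodic, and hence constant.

Clearly $u(0)=0$, so it is enough to check that $u'(0)=0$. With respect to
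$\nu$, each $(\alpha,x)$ is a centered Gaussian variable of variance $2$. So,
by the duplication formula,
$$
\int|(\alpha,x)|^{2k}d\nu=\frac{4^k\,\Gamma(k+\frac12)}{\sqrt\pi}
=\frac{\Gamma(1+2k)}{\Gamma(1+k)}.
$$
Differentiating at $k=0$, we find $\int\log\big((\alpha,x)^2\big)d\nu=\Gamma'(1)$.
Summing over $\alpha\in S$ and using (c), we get
$$
F'(0)=N\,\Gamma'(1)=\sum_{j=1}^r(d_j-1)\Gamma'(1)=F_*'(0).
$$
Hence $u'(0)=0$, so $u=0$ and $c=1$.
\end{proof}

The equality $c=1$ is part (ii) of Theorem \ref{main}. The equality $u=0$ is
part (i) for real $k\ge0$, and analytic continuation extends it to
${\rm Re}(k)\ge0$. This proves the theorem.

\begin{remark}
Once the theorem is known, Proposition \ref{limit} and the reflection formula
for $\Gamma$ give $E(-k)=1/F_*(k)$. Feigin, Halln\"as and Veselov derived an
equivalent formula from the theorem in this way (\cite{FHV}, Section 4.1). Our
argument runs in the opposite direction: by (\ref{positive}), the positivity of
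$E$ on the negative axis is available before anything has been evaluated.
\end{remark}

\begin{thebibliography}{FHV}

\bibitem[Du1]{Du1} C. F. Dunkl, {\em Differential-difference operators
associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.

\bibitem[Du2]{Du2} C. F. Dunkl, {\em Integral kernels with reflection group
invariance}, Canad. J. Math. 43 (1991), 1213--1227.

\bibitem[E]{E} P. Etingof, {\em A uniform proof of the Macdonald-Mehta-Opdam
identity for finite Coxeter groups}, Math. Res. Lett. 17 (2010);
arXiv:0903.5084.

\bibitem[EM]{EM} P. Etingof and X. Ma, {\em Lecture notes on Cherednik
algebras}, arXiv:1001.0432.

\bibitem[FHV]{FHV} M. V. Feigin, M. A. Halln\"as and A. P. Veselov,
{\em Baker-Akhiezer functions and generalised Macdonald-Mehta integrals},
J. Math. Phys. 54 (2013); arXiv:1210.5270.

\bibitem[Hu]{Hu} J. E. Humphreys, {\em Reflection groups and Coxeter groups},
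Cambridge University Press, 1990.

\bibitem[M]{M} I. G. Macdonald, {\em Some conjectures for root systems},
SIAM J. Math. Anal. 13 (1982), 988--1007.

\bibitem[O1]{O1} E. M. Opdam, {\em Some applications of hypergeometric shift
operators}, Invent. Math. 98 (1989), 1--18.

\bibitem[O2]{O2} E. M. Opdam, {\em Dunkl operators, Bessel functions and the
discriminant of a finite Coxeter group}, Compositio Math. 85 (1993), 333--373.

\end{thebibliography}

\end{document}
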